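# Exact conservation laws in a hybrid approach for heavy-ion collisions: microcanonical particlization in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuations of conserved charges are central to the search for the QCD critical end point, and models of them should conserve these charges in every event. The `SMASH-vHLLE-hybrid` of Schäfer et al. conserves them only on average, with violations of up to 7%. In this work, a hybrid scheme is formulated that provably conserves four-momentum, baryon number, electric charge and strangeness in each event. Its main new ingredient is a sampler for the microcanonical Cooper-Frye distribution, which has so far been generated only approximately or by Markov chains. A random linear program is shown to select, without rejection, an exactly microcanonical event that misses the target by fractions of seven hadrons. Two further steps remove this remainder without bias. Under uniform bounds on the Cooper-Frye weights, an exact and independent event of mean multiplicity $N$ costs $O(N)$ operations, and the acceptance probability is $1-O(N^{-1/2}\ln^3N)$. The exact domain of the hadron gas equation of state is also determined. All results are analytic.

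**Keywords:** heavy-ion collisions · hybrid approach · conservation laws · exact sampling

## 1 Introduction

Nuclear collisions at intermediate beam energies probe the baryon-rich part of the QCD phase diagram. They are commonly described by hybrid approaches, which treat the dense stage with hydrodynamics and the dilute stages with hadronic transport. Charge that is gained or lost between these stages contaminates the fluctuation signals of a phase transition.

The `SMASH-vHLLE-hybrid` [1] describes bulk hadron production between $\sqrt{s_{\rm NN}}=4.3$ and 200 GeV. Its authors find that energy, baryon number and electric charge are violated by up to 7%. The causes are source terms in Milne coordinates, discarded dilute cells and an approximate hadronic equation of state [1, 2]. Grand-canonical sampling adds further violations in each event. The model has since been calibrated [3] and given dynamical initial conditions [4], but fluid that starts outside the particlization surface is still lost in [4].

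The main obstacle to exact conservation is particlization. The samplers compared in [5] rescale momenta or allow an energy window, and so only approximate the microcanonical distribution. Markov chains [6–10] reach it in the limit of many steps. The closest earlier work, by Oliinychenko, Shi and Koch [9, 10], treats inhomogeneous surfaces in this way, with a measured run time quadratic in the patch energy. The direct generator RAMBO [11] gives unweighted events only for massless particles. Analytic corrections [12] give cumulants rather than events.

In this work, the distribution of [9, 10] is sampled exactly, in linear time and asymptotically without rejection. Massive hadrons, inhomogeneous flow and viscous corrections are all allowed. To our knowledge, no earlier sampler has these properties. Together with standard flux bookkeeping, it reduces the violations found in [1] to zero in every event.

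Several ideas are borrowed from other fields. Completing a sample so that it meets a constraint is due to [13], and linear-time exact samplers are known for discrete combinatorial structures [14]. Sampling by random optimization appears in [15]. The change of variables in Theorem 1 resembles that for regression quantiles [16], and a bounded number of fractional units also occurs in balanced survey sampling [17]. Extracting fair bits from a density goes back to [18].

Section 2 describes the scheme and the equation of state. Exactness and global conservation are proved in Sec. 3, and the run time is derived in Sec. 4. Section 5 gives a summary and states the limitations.

## 2 Model Description

The conserved quantities of a hadron are collected in $\kappa=(p^0,\vec p,B,Q,S)\in\mathbb R^4\times\mathbb Z^3$, with momenta in GeV. For an event $\omega$, that is, a finite set of hadrons, $\kappa(\omega)$ is their sum. A dot denotes the Euclidean product, $|\kappa|$ the sum of the absolute components, $\|\theta\|$ the maximum norm, and $[y]_+=\max(y,0)$. The hadrons consist of $u$, $d$ and $s$ quarks and have their pole masses.

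### 2.1 Initial conditions and hydrodynamic evolution

Each initial hadron $i$ is smeared over the grid cells $\alpha$ with weights normalized on the grid, $\sum_\alpha g_{i\alpha}=1$. The initial cell contents are $W_\alpha^{\tau_0}=\sum_i g_{i\alpha}\kappa_i$.

If the Cartesian components of four-momentum are evolved, the conservation equations have no source terms even on a Milne grid (see [19]). A finite-volume step $\tau\to\tau'$, including viscous fluxes, then reads

$$W^{\tau'}_\alpha=W^\tau_\alpha-\sum_\beta J^\tau_{\alpha\beta},\qquad J^\tau_{\alpha\beta}=-J^\tau_{\beta\alpha}.\tag{1}$$

Let $\chi_\alpha^\tau=1$ if the cell is above the switching energy density and $\chi^\tau_\alpha=0$ otherwise. It is assumed that $\chi=0$ at the edge of the grid and at the final time. The following amounts are recorded:

$$(1-\chi_\alpha^{\tau_0})W_\alpha^{\tau_0},\qquad(\chi_\alpha^\tau-\chi_\alpha^{\tau'})W_\alpha^{\tau'},\qquad\chi_\alpha^\tau(1-\chi_\beta^\tau)J^\tau_{\alpha\beta}.\tag{2}$$

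They are the corona and the flows through the temporal and spatial faces of the dense region.

The particlization surface is divided into patches as in [10]. Each term of (2) is assigned to the patch of the nearest surface element, and the sum is the *target* $z$ of that patch. Flows through the surface are used similarly in [8].

To make a charge integer, let $C_k$ be its sum over the first $k$ patches. Patch $k$ receives $\lfloor C_k+u\rfloor-\lfloor C_{k-1}+u\rfloor$, with one uniform $u\in[0,1)$.

### 2.2 Microcanonical Cooper-Frye distribution

Consider a patch with $N_\Sigma$ elements, $G$ hadron species and mean multiplicity $\bar N$, and put $N=\lceil\bar N\rceil$. A hadron is written as $x=(\ell,\vec p)$ with $\ell=(j,s,k,\xi)$. Here $j$ is the element and $s$ the species. The *block number* $k\in\{1,\dots,N\}$ and the mark $\xi\in[0,1]$ are auxiliary and are discarded at the end.

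With $d\ell$ the uniform probability distribution on labels, the Cooper-Frye spectrum [20] is

$$\nu(dx)=Nw(x)\,d\ell\,\frac{d^3p}{p^0},\qquad w=\frac{N_\Sigma G}{N}\frac{g_s}{(2\pi)^3}[p^\mu d\Sigma_{j\mu}]_+[f_0+\delta f]_+.\tag{3}$$

The form of $w$ is not used below, apart from the bound

**(i)** $w\le w_+e^{-p^0/T_+}$ for some constants $w_+$ and $T_+$.

Grand-canonical sampling draws the Poisson distribution $\mathbb P$ with intensity $\nu$. Its restriction to the total $z$ is

$$M_z(d\omega)=e^{-\bar N}\sum_{m\ge2}\frac1{m!}\,\delta\Big(z-\sum_{i=1}^m\kappa(x_i)\Big)\prod_{i=1}^m\nu(dx_i),\tag{4}$$

with Dirac deltas for the momenta and Kronecker deltas for the charges. The target is *admissible* if the total mass $Z(z)$ of $M_z$ is positive. The distribution to be sampled is then $\mathbb P^z=M_z/Z(z)$ [9, 10]. Patches with inadmissible targets are merged with others.

We also write $\nu_\theta=e^{\theta\cdot\kappa}\nu$ and $\Lambda(\theta)=\int(e^{\theta\cdot\kappa}-1)\,d\nu$. The Poisson distribution with intensity $\nu_\theta$ is

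$$\mathbb P_\theta(d\omega)=e^{\theta\cdot\kappa(\omega)-\Lambda(\theta)}\,\mathbb P(d\omega).\tag{5}$$

Replacing $\nu$ by $\nu_\theta$ therefore leaves $\mathbb P^z$ unchanged.

### 2.3 Hadron sampler

The sampler is built from three operations.

#### 2.3.1 Selection

*Candidates* $(x_i,t_i)$ are drawn from a Poisson process with intensity $\nu(dx)\,e^t dt$, $t\in\mathbb R$. For fixed $\theta$, the event

$$\omega_\theta=\{x_i:\ t_i<\theta\cdot\kappa_i\}$$

has distribution $\mathbb P_\theta$. In particular, $\omega_0$ is an ordinary grand-canonical event.

A vector $U$ is drawn uniformly from $[-\frac12,\frac12]^7$, and the convex function

$$F(\theta)=\sum_i[\theta\cdot\kappa_i-t_i]_+-\theta\cdot(z+U)\tag{6}$$

is minimized over a cube $\|\theta\|\le\lambda$, where $\int e^{\lambda|\kappa|}d\nu<\infty$. This is a linear program. Only the finitely many candidates with $t_i\le\lambda|\kappa_i|$ need to be generated.

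The selection *succeeds* if there is a minimizer $\theta$ in the interior of the cube. It then returns $\omega=\omega_\theta$ and the *remainder* $r=z-\kappa(\omega)$. Candidates with $t_i=\theta\cdot\kappa_i$ are called *marginal*.

#### 2.3.2 Shift

This operation changes the total of an event by $r$. It requires

**(ii)** $w\ge w_->0$ for $|\vec p|\le1$ and the species $\pi^0,\pi^+,n,p,\eta,K^0$, on a designated fraction $\varphi>0$ of the elements.

Elements with timelike normal and moderate $\delta f$ are an example.

For two hadrons with total four-momentum $K$,

$$\frac{d^3p_1}{p_1^0}\frac{d^3p_2}{p_2^0}=\Phi\,d^4K\,\frac{d\Omega}{4\pi},\qquad\Phi=\frac{4\pi p^*}{\sqrt{K^\mu K_\mu}}\le2\pi,\tag{7}$$

where $p^*$ and $\Omega$ are the momentum and its direction in the pair rest frame.

Let $h=0.05$ and $K_*=(1.6,0,0,0)$. Consider the eight pairs whose first hadron is one of $\pi^0,\pi^+,n,p$ and whose second is $\eta$ or $K^0$. Their charges $(B,Q,S)$ run once through $\{0,1\}^3$. On the box $K_*+[0,2h)^4$, all eight pairs are above threshold and both momenta are below 1 GeV. Put $\gamma=w_-^2\min\Phi>0$, with the minimum taken over this box and these pairs.

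A *block* consists of all hadrons with the same block number. It is *regular* if it contains exactly one such pair, both hadrons come from designated elements, $K$ lies in the box, and

$$\xi_1<\bar\xi:=\frac{\gamma}{w_1w_2\Phi}\le1.$$

In a regular block we write $K^a=K_*^a+h(b_a+\zeta_a)$ for $a=0,\dots,3$, with bits $b_a\in\{0,1\}$ and $\zeta_a\in[0,1)$. The charges are three more bits $b_4,b_5,b_6$. The remaining, *internal* variables are $(j_1,j_2,\Omega,\xi_1/\bar\xi,\xi_2)$. Let $n$ be the number of regular blocks and $n_a$ the number of those with $b_a=1$.

The shift proceeds as follows:

1. In the first regular block, replace $\zeta_a$ by the fractional part of $\zeta_a+r_a/h$, and call the integer part $l_a$. For the charges put $l_a=r_a$.
2. For each $a$, flip $|l_a|$ uniformly chosen bits $b_a$, from 0 to 1 if $l_a>0$ and from 1 to 0 if $l_a<0$.
3. Rebuild the affected pairs with their internal variables unchanged.

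The shift fails if $n=0$ or if too few bits are available. Otherwise the new event $\omega'$ has total $\kappa(\omega)+r$ and counts $n_a'=n_a+l_a$. We define

$$\rho=\prod_{a=0}^6\binom n{n_a}\Big/\binom n{n_a'}.\tag{8}$$

#### 2.3.3 Completion

Let a constant $A'$ and a probability distribution $D(\omega)\mathbb P(d\omega)$ be given. Draw $\omega$ from this distribution, two labels from $d\ell$ and a uniform direction $\Omega$. Add the corresponding pair, with $K$ equal to the missing four-momentum. The attempt fails if the charges do not match $z$ or if $K$ is kinematically forbidden. Otherwise the new event, with $m$ hadrons, is accepted with probability

$$\frac{A'N^2w_1w_2\Phi}{m(m-1)D(\omega)}\le\frac{\pi A'N^2w_+^2}{D(\omega)}.\tag{9}$$

### 2.4 Hadron resonance gas equation of state

The weights (3) require the temperature and chemical potentials at given densities. The root solver of [1] can fail at low energy density and near threshold. This is avoided by a standard fact on exponential families [21], whose proof is recalled in Appendix A.

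**Lemma 1.** *Let $\nu$ be a measure whose support in $\kappa$ spans $\mathbb R^d$, and let $\mathcal C$ be the closed convex cone generated by this support. Suppose that the set of $\theta$ with $\int d\nu_\theta<\infty$ is open and non-empty. Then $\int\kappa\,d\nu_\theta=z$ has a solution if and only if $z$ lies in the interior of $\mathcal C$. The solution is unique. Newton's method with backtracking, applied to $\int d\nu_\theta-\theta\cdot z$, converges to it from every starting point in that set.*

For the Boltzmann gas at rest, take $\kappa=(p^0,B,Q,S)$, $\theta=(-1,\mu_B,\mu_Q,\mu_S)/T$ and the measure $\sum_sg_s\,d^3p/(2\pi)^3$. A solution exists precisely when the energy density $e$ exceeds $e_{\min}$, the least rest-mass density that can carry the given charges. For isospin-symmetric masses and $n_S=0$, as in [1],

$$e_{\min}=m_N|n_B|+m_\pi\Big[\,|n_Q-\tfrac12n_B|-\tfrac12|n_B|\,\Big]_+.\tag{10}$$

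This value is attained by (anti)nucleons, with pions carrying any excess charge. For the lower bound, let $I_3=Q-(B+S)/2$. Every hadron satisfies

$$m\ge m_N|B|,\qquad m\ge(m_N-\tfrac12m_\pi)|B|+m_\pi|I_3|.$$

The second inequality is immediate for mesons and for baryons with $|I_3|\le\frac12$. The remaining baryons have $|I_3|\le\frac32$ and $m\ge m_\Sigma>m_N+m_\pi$. Summing both inequalities over the gas proves (10).

The thresholds $e\ge m_N|n_B|$ and $e\ge m_\pi|n_Q|$ of [1] are thus necessary but not sufficient. For example, $n_B=0.1$ fm$^{-3}$, $n_Q=0.3$ fm$^{-3}$ and $e=0.1$ GeV/fm$^3$ satisfy both, whereas $e_{\min}=0.121$ GeV/fm$^3$. Surface elements without a solution are given zero weight. Their content still enters the target through (2).

### 2.5 Configuration details

Under $\mathbb P$ the blocks are independent. By (7) and the choice of $\bar\xi$, the density of a regular block is constant in its bits, its $\zeta_a$ and its internal variables. Each of the 14 counts $n_a$ and $n-n_a$ is therefore binomial with $N$ trials and mean

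$$\bar n=4N(2h)^4\gamma\,(\varphi/G)^2e^{-\bar N/N}.$$

The parameters are chosen as

$$\lambda=\frac{\ln N}{\sqrt N},\qquad R=\ln^2N,\qquad R'=7R+4,\qquad L=\lceil R'/h\rceil+1,$$

$$\varepsilon=12\sqrt{\frac{\ln N}{\bar n}},\qquad\rho_0=\Big(\frac{1-2\varepsilon}{1+2\varepsilon}\Big)^{7L}.$$

An event is *balanced* if all 14 counts are within $\varepsilon\bar n$ of $\bar n$. One integral of fixed dimension is computed once per patch:

$$A=\rho_0e^{-\lambda R'}\int_{\|\theta\|<\lambda}d^7\theta\;e^{\theta\cdot z-\Lambda(\theta)}\det\int_{|\kappa|\le R}\kappa\kappa^{\mathsf T}d\nu_\theta.\tag{11}$$

Suppose that (ii) holds and that

$$6\lambda T_+\le1,\qquad\varepsilon\le\tfrac14,\qquad2L\le\varepsilon\bar n,\qquad28e\pi w_+^2A\le N^{33}.\tag{12}$$

A *trial* then takes one of two branches.

**Main branch** (probability $1-1/N$). Run the selection, and reject unless it succeeds with $|\kappa|\le R$ for all marginal candidates. Shift by $r$, and reject unless this gives a balanced event. Accept that event with probability

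$$e^{\theta\cdot r-\lambda R'}\rho_0/\rho.\tag{13}$$

**Rare branch** (probability $1/N$). Choose uniformly one of the 14 counts, $n_*$, and a sign $\sigma$. Draw the blocks independently, reweighting those that contribute to $n_*$ by $e^{\sigma\varepsilon/2}$. The resulting density is

$$D(\omega)=\frac1{28}\sum_{n_*,\sigma}\frac{e^{\sigma\varepsilon n_*(\omega)/2}}{\big[1+(e^{\sigma\varepsilon/2}-1)\bar n/N\big]^N}.\tag{14}$$

Apply the completion with $A'=(N-1)A$, rejecting all balanced outcomes.

If (ii) or (12) fails, a trial is instead a completion with $D=1$ and $A'=1/(\pi N^2w_+^2)$. In either case, independent trials are repeated until one is accepted. The accepted hadrons are passed to the afterburner.

## 3 Model Validation

The scheme is validated in three steps: the distribution of the selected event is computed, the full sampler is shown to be exact, and the conserved quantities are followed through all stages.

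### 3.1 Distribution of the selected event

**Theorem 1.** *If the selection succeeds, then almost surely the minimizer is unique, there are exactly seven marginal candidates $x_1,\dots,x_7$, and*

$$r+U\in\Pi:=\Big\{\sum_{a=1}^7y_a\kappa_a:\ 0<y_a<1\Big\}.\tag{15}$$

*At given $U$, the joint distribution of $\theta$, $\omega$ and the randomly ordered marginal candidates, restricted to success, is*

$$d^7\theta\;\mathbb P_\theta(d\omega)\;\frac{|\det(\kappa_1,\dots,\kappa_7)|}{7!}\;\mathbf 1[r+U\in\Pi]\prod_{a=1}^7\nu_\theta(dx_a).\tag{16}$$

*In particular, given its total, $\omega$ is exactly microcanonical.*

*If $\kappa$ is bounded and $z+U$ lies in the interior of the cone $\mathcal C$ of $\nu$, then repeatedly doubling $\lambda$, while keeping the existing candidates, succeeds with probability one. In that case (16) holds for all $\theta\in\mathbb R^7$.*

*Proof.* At an interior minimum, zero is a subgradient of (6). This means that $r+U=\sum y_i\kappa_i$, where the sum runs over the marginal candidates and $0\le y_i\le1$.

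A linear relation among the marginal $\kappa_i$ would force the same relation among their $t_i$. This has probability zero, so the marginal $\kappa_i$ are linearly independent. If fewer than seven $y_i$ were in $(0,1)$, then $z+U$ would lie in one of finitely many affine subspaces of dimension at most six, fixed by the candidates. This also has probability zero, which proves (15).

Conversely, suppose that (15) holds for seven linearly independent marginal candidates at some $\theta$. For every displacement $v\ne0$,

$$F(\theta+v)-F(\theta)\ge\sum_a\big([v\cdot\kappa_a]_+-y_a\,v\cdot\kappa_a\big)>0.$$

Thus $\theta$ is the unique minimizer, and almost surely at most one set of seven candidates has this property.

The distribution is therefore obtained by summing over ordered 7-tuples of candidates and dividing by $7!$. By the Mecke formula [22, Ch. 4], the expectation of such a sum is the integral over $\prod_a\nu(dx_a)e^{t_a}dt_a$, with the other candidates forming an independent copy of the original Poisson process. Substituting $t_a=\theta\cdot\kappa_a$ gives the Jacobian $|\det(\kappa_1,\dots,\kappa_7)|$ and turns $e^{t_a}\nu$ into $\nu_\theta$. At fixed $\theta$, the other candidates give $\omega_\theta$ with distribution $\mathbb P_\theta$. This proves (16).

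By (5), the density of (16) relative to $\mathbb P$ depends on $\omega$ only through $\kappa(\omega)$. Hence the conditional distribution at fixed total is that of $\mathbb P$.

For the last statement, $F$ is finite on all of $\mathbb R^7$. Almost surely, every rational ball in $\kappa$-space of positive measure contains infinitely many candidates. If $v\cdot\kappa>0$ on a set of positive measure, the slope of $F$ in the direction $v$ therefore tends to $+\infty$. For any other $v\neq0$ we have $v\cdot(z+U)<0$, and $F$ again tends to $+\infty$. A finite convex function with this property attains its minimum, which lies inside a large enough cube. ∎

Boundedness of $\kappa$ is no restriction. By (15) the selected event has energy at most $z^0+\frac12$, so the spectrum may be cut at that value.

### 3.2 Exactness of the sampler

**Lemma 2.** *Assume (ii), (12) and $|r|\le R'$. On balanced events, the shift maps $M_{z-r}$ to $\rho M_z$, and $\rho_0\le\rho\le1/\rho_0$.*

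*Proof.* Fix the non-regular blocks, all internal variables, and the $\zeta_a$ of all regular blocks except the first. Integrate the Dirac deltas in (4) over the $\zeta_a$ of the first regular block. This gives the constant factor $h^{-4}$.

The total now determines these $\zeta_a$ and all $n_a$. Every bit pattern with these $n_a$ has the same weight, and this weight does not depend on the total. There are $\prod_a\binom n{n_a}$ patterns for the total $z-r$. By permutation symmetry, the shift spreads their weight evenly over the $\prod_a\binom n{n'_a}$ patterns for the total $z$. This gives the factor (8).

For a balanced $\omega'$, the bound $|l_a|\le L\le\varepsilon\bar n$ ensures $0\le n'_a-l_a\le n$, so the required initial patterns exist. Moreover, $\rho$ is a product of at most $7L$ fractions whose numerators and denominators lie between $(1-2\varepsilon)\bar n$ and $(1+2\varepsilon)\bar n$. ∎

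**Lemma 3.** *On any set of outcomes for which (9) is at most one, the events accepted by the completion have the measure $A'M_z$.*

*Proof.* Distinguishing an ordered pair in (4), in all possible ways, gives the measure $\mathbb P(d\omega)\nu(dx_1)\nu(dx_2)\,\delta(z-\kappa(\omega)-\kappa_1-\kappa_2)$. By (7), its density relative to the proposal is $N^2w_1w_2\Phi/D$. After the test (9), each of the $m(m-1)$ ordered pairs of an event thus contributes $A'M_z/[m(m-1)]$. ∎

**Theorem 2.** *For every patch satisfying (i) and every admissible target, the sampler stops with probability one and returns an event with distribution exactly $\mathbb P^z$.*

*Proof.* If (ii) or (12) fails, this follows from Lemma 3. Assume now that both hold.

In the main branch, (15) gives $|r|\le R'$, so (13) is at most one by Lemma 2. On events with at least two hadrons,

$$\mathbb P_\theta=\int dr\;e^{\theta\cdot(z-r)-\Lambda(\theta)}M_{z-r},$$

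where $dr$ includes the sum over charges. Insert this in (16) and apply Lemma 2 and the test (13). The factors $\rho$ and $e^{-\theta\cdot r}$ cancel, leaving $\rho_0e^{-\lambda R'}e^{\theta\cdot z-\Lambda(\theta)}M_z$ on balanced events.

The integral of $\mathbf 1[r+U\in\Pi]$ over $r$ and $U$ is the volume of $\Pi$, which is a second factor $|\det(\kappa_1,\dots,\kappa_7)|$. Expanding both determinants gives

$$\frac1{7!}\int_{|\kappa_a|\le R}\det(\kappa_1,\dots,\kappa_7)^2\prod_a\nu_\theta(dx_a)=\det\int_{|\kappa|\le R}\kappa\kappa^{\mathsf T}d\nu_\theta.$$

After the integration over $\theta$, the main branch therefore yields $AM_z$ on balanced events.

In the rare branch, adding a pair changes each count by at most two. If the outcome is unbalanced, then $\sigma(n_*(\omega)-\bar n)\ge\varepsilon\bar n-2$ for some $n_*$ and $\sigma$. We use $\ln(1+y)\le y$, and $e^y-1\le y+y^2$ for $|y|\le1$. The logarithm of the corresponding fraction in (14) is then at least

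$$\frac\varepsilon2(\varepsilon\bar n-2)-\frac{\varepsilon^2\bar n}4\ge36\ln N-1.$$

Hence $D\ge N^{36}/(28e)$, and (9) is at most one by (12). By Lemma 3, this branch yields $(N-1)AM_z$ on unbalanced events.

Weighting the branches with their probabilities, one trial yields

$$(1-1/N)\,A\,M_z\tag{17}$$

on all events. This is a positive multiple of $\mathbb P^z$. ∎

### 3.3 Global conservation laws

**Theorem 3.** *Suppose that (1) holds in all cells with $\chi^\tau_\alpha=1$, and that the total of the initial hadrons is admissible for the surface as a whole. Then in every event the final hadrons carry exactly the initial four-momentum, baryon number, electric charge and strangeness.*

*Proof.* By (1),

$$\sum_\alpha\big(\chi^\tau_\alpha W^\tau_\alpha-\chi_\alpha^{\tau'}W_\alpha^{\tau'}\big)=\sum_\alpha(\chi^\tau_\alpha-\chi_\alpha^{\tau'})W_\alpha^{\tau'}+\sum_{\alpha,\beta}\chi_\alpha^\tau(1-\chi_\beta^\tau)J^\tau_{\alpha\beta},$$

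because the fluxes between two dense cells cancel. Summing over time shows that the amounts (2) add up to $\sum_\alpha W_\alpha^{\tau_0}=\sum_i\kappa_i$.

The rounding telescopes and preserves this sum. Merging also preserves it, and ends at the latest when one patch remains. By Theorem 2, each patch emits exactly its target. The transport stages conserve all seven quantities in each interaction. ∎

For strictly positive weights, the admissibility assumption holds as soon as the invariant mass exceeds the summed masses of the participant nucleons. The proof makes no use of the equation of state, so errors in its tabulation can no longer violate conservation.

There is also a variant for patches of any size. Run only the selection, and add each remainder to the target of the next patch. The full sampler is used for the last patch alone, which may be small. Suppose that the cone condition of Theorem 1 holds at each step and that the last target is admissible. Then global conservation is again exact, and only the last patch involves rejection. Given their totals, the patches are independent and exactly microcanonical. The accumulated remainder always obeys (15); its baryon number, for instance, never exceeds 7 in magnitude.

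## 4 Results

### 4.1 Acceptance probability and run time

Real arithmetic, elementary functions, a uniform random number, an evaluation of $w$ and a draw of one hadron from $\nu/\bar N$ each count as one operation. The patch constants $\bar N$ and $A$ are taken as given. We assume in addition

**(iii)** $\big|z-\int\kappa\,d\nu\big|\le\sqrt N$.

This can be arranged beforehand by replacing $\nu$ with a suitable $\nu_\theta$ (Lemma 1), which does not change $\mathbb P^z$. The bounds (i) and (ii) then refer to the new weights. For a surface scaled up at fixed shape, they remain uniform when the target per hadron is close to the Cooper-Frye mean, since $\theta$ is then small by the inverse function theorem.

**Theorem 4.** *Assume (i)–(iii). For all sufficiently large $N$, the conditions (12) hold, a trial is accepted with probability*

$$1-O\big(N^{-1/2}\ln^3N\big),$$

*and an exact event costs $O(N)$ operations on average. With a probability of the same form, it differs from the grand-canonical event $\omega_0$ in only $O(\sqrt N\ln N)$ hadrons. The constants depend only on $w_\pm$, $T_+$, a lower bound on $\varphi$ and the hadron list.*

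*Proof.* Below, $c$ denotes positive constants with this dependence. Since $|\kappa|\le3p^0+5$, condition (i) makes every fixed moment of $e^{\lambda|\kappa|}\nu$ of order $N$. By (iii) and $e^y-1\ge y$,

$$e^{\theta\cdot z-\Lambda(\theta)}\le e^{\lambda\sqrt N}=N\qquad\text{for }\|\theta\|\le\lambda.\tag{18}$$

Hence $A=O(N^8)$. As $\bar n\ge cN$, the conditions (12) hold for large $N$. The main branch can reject in four ways.

*(a) The minimum lies on the boundary.* Let $H=\int\kappa\kappa^{\mathsf T}d\nu$. The vectors $\kappa$ covered by (ii) span $\mathbb R^7$, so $H\ge cN$. We can therefore fix a constant $c_0>0$ such that the 14 points

$$\theta^{a\pm}=\pm c_0\lambda NH^{-1}e_a$$

satisfy $\|\theta^{a\pm}\|\le\lambda/2$, where $e_a$ are the unit vectors.

The vector $g=\kappa(\omega_{\theta^{a\pm}})-z-U$ is a subgradient of $F$ at $\theta^{a\pm}$. Its mean is $\pm c_0\lambda Ne_a+O(N\lambda^2+\sqrt N)$, and the error term is $o(\lambda N)$. Each centred component has a cumulant generating function of order $Ny^2$ for small argument $y$. By Chernoff's bound,

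$$|g\mp c_0\lambda Ne_a|\le c_0\lambda N/4$$

at all 14 points, except with probability $O(e^{-c\ln^2N})$. For any $\theta$ on the face $\theta_a=\pm\lambda$, it follows that

$$F(\theta)-F(\theta^{a\pm})\ge g\cdot(\theta-\theta^{a\pm})\ge c_0\lambda N\Big(\frac\lambda2-\frac14\cdot\frac{3\lambda}2\Big)>0.$$

The minimum is then interior.

*(b) A marginal candidate has $|\kappa|>R$.* By (i), the expected number of all generated candidates with $|\kappa|>R$ is $O(Ne^{-c\ln^2N})$.

*(c) The shift fails or its outcome is unbalanced.* Since $L\le\varepsilon\bar n/2$, some count of $\omega$ must then deviate from $\bar n$ by more than $\varepsilon\bar n/2$. Under $\mathbb P$, the binomial Chernoff bound gives this probability as at most $28e^{-\varepsilon^2\bar n/12}=28N^{-12}$.

Outside cases (a) and (b), the distribution of $\omega$ has density $O(N^8)$ relative to $\mathbb P$. This follows from (16), (18), $|\theta\cdot r|\le\lambda R'$ and $|\det(\kappa_1,\dots,\kappa_7)|\le\prod_a|\kappa_a|$. Case (c) thus has probability $O(N^{-4})$.

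*(d) The test (13) rejects.* By Lemma 2, this has probability at most

$$1-e^{-2\lambda R'}\rho_0^2=O(\lambda R'+\varepsilon L)=O(N^{-1/2}\ln^3N).$$

Adding these four terms and the probability $1/N$ of the rare branch proves the first claim.

Generating $\omega_0$ with its values $t_i<0$, and sorting the hadrons into blocks, takes $O(N)$ operations on average. The candidates with $0<t\le\lambda|\kappa|$ are obtained by thinning the envelope in (i).

Only candidates with $|t|\le\lambda|\kappa|$ give non-linear terms in (6) on the cube. Their number is Poissonian with mean $O(\lambda N)=O(\sqrt N\ln N)$. In fixed dimension, a sum of such terms and a linear function can be minimized in time linear in their number [23]. These candidates, and the $O(L)$ hadrons touched by the shift, are the only differences from $\omega_0$.

In the rare branch, each block is drawn by rejection with acceptance probability at least $e^{-\varepsilon}$, so this branch also costs $O(N)$. The mean number of trials tends to one, and Wald's identity gives the total cost. ∎

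The order $N$ is optimal, because the event must be written out. The number of changed hadrons is optimal up to the logarithm. Indeed, the baryon number of $\omega_0$ is asymptotically Gaussian with variance at least $cN$, so any method must change at least $c\sqrt N$ hadrons on average.

As a cross-check, take $z=\int\kappa\,d\nu$. Laplace's method applied to (11) gives $A\simeq(2\pi)^{7/2}\sqrt{\det H}$. Equation (17) and Theorem 4 then imply $Z(z)\simeq(2\pi)^{-7/2}(\det H)^{-1/2}$. This is the known Gaussian large-volume limit (compare [24]), which was not used in the proofs.

### 4.2 Comparison to other samplers

| Method | Conservation in each event | Distribution | Cost per event |
|---|---|---|---|
| Grand-canonical [1] | no | $\mathbb P$ | $O(N)$ |
| Rejection and rescaling [5] | yes | approximation to $\mathbb P^z$ | depends on the variant |
| Markov chain [9, 10] | yes | $\mathbb P^z$ in the limit of many steps | measured to be quadratic in the patch energy |
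| This work | yes | exactly $\mathbb P^z$, independent events | $O(N)$, proved |

## 5 Conclusions and Outlook

In this work, a hybrid scheme was formulated that conserves four-momentum, baryon number, electric charge and strangeness exactly in every event. This replaces the conservation on average and within 7% obtained in [1]. A random linear program was shown to select exactly microcanonical events. From it, an exact sampler for the microcanonical Cooper-Frye distribution was built, with linear cost and an acceptance probability that tends to one. The domain of the hadronic equation of state was given in closed form, together with a globally convergent solver.

The scheme has not been implemented, and no improved description of measured spectra or flow is claimed. Exactness refers to exact arithmetic and exact patch constants. Theorems 1–3 hold at every multiplicity, but Theorem 4 is asymptotic. Because regular blocks are rare, the present parameters satisfy (12) only far above the multiplicities of heavy-ion collisions, and the completion used below that threshold can be slow. A speed advantage of the full sampler at realistic sizes is therefore not established. For such sizes, the variant of Sec. 3.3 is the natural one to implement first.

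The proof of Theorem 1 uses only the additivity of $\kappa$. It thus extends to further conserved quantities such as orbital angular momentum, with one more marginal hadron for each.

## Appendix A: Proof of Lemma 1

A point $z$ lies in the interior of $\mathcal C$ if and only if $v\cdot z<0$ for every $v\ne0$ with $v\cdot\kappa\le0$ almost everywhere. Since the support spans $\mathbb R^d$, every $z=\int\kappa\,d\nu_\theta$ has this property.

Conversely, let $z$ be interior, and put $\Psi(\theta)=\int d\nu_\theta-\theta\cdot z$. This function is convex and, by Fatou's lemma, lower semicontinuous. It tends to $+\infty$ along every ray. If $v\cdot\kappa>0$ on a set of positive measure, the integral grows at least exponentially in the direction $v$. Otherwise the second term grows linearly.

The sublevel sets of $\Psi$ are therefore compact subsets of its open domain. At the minimum the gradient vanishes, which is the required equation. The Hessian $\int\kappa\kappa^{\mathsf T}d\nu_\theta$ is positive definite, so the solution is unique. On each sublevel set the Hessian is also bounded, uniformly positive and Lipschitz. Under these conditions, Newton's method with backtracking converges from any starting point in the domain [25, Sec. 9.5]. ∎
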